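\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[top=3.2cm, bottom=3.2cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\title[A short proof of the structure theorem for harmonic functions]{A short proof of the structure theorem for harmonic functions of polynomial growth on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

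\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Meyerovitch, Perl, Tointon and Yadin proved that if the harmonic functions of polynomial growth of degree at most $k$ on a finitely generated group form a finite-dimensional space, then they are polynomials with respect to a subgroup of finite index. Their argument rests on the converse of Kleiner's theorem for linear groups, and through it on the Tits alternative, a theorem of Groves and a series of random walk estimates. We give a short, self-contained proof that uses none of these. The main step is to write down, on a group of affine maps, an explicit function that lies at bounded distance from a harmonic function. We also give brief proofs of Alexopoulos's theorem on virtually nilpotent groups, of the surjectivity of the Laplacian on polynomials, and of the resulting dimension formula, using neither Kleiner's theorem nor coordinates.
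\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We have two goals in this note. The main one is to simplify the proof of a theorem of Meyerovitch, Perl, Tointon and Yadin \cite{MPTY}, which describes the harmonic functions of a given polynomial growth on a group whenever they form a finite-dimensional space. The other is to shorten the route to their formula for the dimension of this space on a virtually nilpotent group.

Informally, the main argument runs as follows. The group acts on the space by translations, and we must show that a subgroup of finite index acts unipotently. A classical argument of Furstenberg makes the action of such a subgroup triangular. A non-trivial diagonal entry would then give an action by affine maps $\xi\mapsto a(x)\xi+b(x)$ on a local field $K$. Given such an action and an additive character $\psi$ of $K$, consider
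\[
u(x)=\psi(b(x))\max\{0,-\log|a(x)|_K\}.
\]
This function is almost harmonic where $|a(x)|_K$ is very large or very small. In the remaining region, averaging causes cancellation between the values of $\psi$, and this absorbs the error. Hence there is a harmonic function at bounded distance from $u$. Its translates are eigenfunctions for infinitely many different characters, which is impossible in a finite-dimensional space.

\subsection{The structure theorem}

Throughout, $G$ is a group with a finite symmetric generating set $S$, and $|x|$ is the word length of $x\in G$. A probability measure $\mu$ on $G$ satisfies the \emph{standing assumptions} if
\begin{itemize}
\item it is \emph{symmetric}: $\mu(s)=\mu(s^{-1})$ for all $s$;
\item it is \emph{adapted}: its support generates $G$;
\item it has \emph{finite moments}: $\sum_s\mu(s)|s|^p<\infty$ for all $p\ge1$.
\end{itemize}
The third condition is weaker than the exponential tail assumed in \cite{MPTY,MY}.\footnote{In \cite{MY} this means that $\sum_s\mu(s)e^{\varepsilon|s|}<\infty$ for some $\varepsilon>0$. In \cite{MPTY} it is written as a pointwise bound, but it is identified there with the condition of \cite{MY} and is taken to give finite moments. These are needed to define the Laplacian on functions of polynomial growth.} The letter $\mu$ always denotes a measure satisfying the standing assumptions, and $\E_s$ denotes the average over $s$ with law $\mu$.

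For real $k\ge0$, a function $f:G\to\C$ has \emph{growth of degree at most $k$} if $f(x)=O((1+|x|)^k)$. For such $f$, and any probability measure $\nu$ with finite moments, put
\[
M_\nu f(x)=\sum_s\nu(s)f(xs).
\]
We abbreviate $M_\mu$ to $M$. The \emph{Laplacian} is $\Delta=1-M$, and $f$ is \emph{harmonic} if $\Delta f=0$. The harmonic functions with growth of degree at most $k$ form a space $H^k(G,\mu)$, on which $G$ acts by $gf(x)=f(g^{-1}x)$.

\begin{definition}[Polynomial, following Leibman \cite{Leibman}]
Write $\p_gf(x)=f(gx)-f(x)$. Given a subgroup $H$ of $G$, we call $f:G\to\C$ a \emph{polynomial of degree at most $k$ with respect to $H$} if $\p_{g_1}\cdots\p_{g_{k+1}}f=0$ whenever $g_1,\dots,g_{k+1}\in H$. For $H=G$ these functions form the space $P^k(G)$, which we take to be $\{0\}$ when $k<0$.
\end{definition}

Let $H_1=H$ and $H_{j+1}=[H,H_j]$ denote the lower central series of $H$. The main theorem is the following.

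\begin{theorem}[{\cite[Theorem 1.3]{MPTY}}]\label{thm:main}
Let $k\ge0$ be an integer such that $\dim H^k(G,\mu)<\infty$. Then $G$ has a normal subgroup $H$ of finite index such that each $f\in H^k(G,\mu)$ is a polynomial of degree at most $k$ with respect to $H$, and factors through $G/H_{k+1}$.
\end{theorem}

The weight of the original proof lies in a theorem of Meyerovitch and Yadin \cite{MY}: a finitely generated linear group with $\dim H^1(G,\mu)<\infty$ is virtually nilpotent. They show that such a group is amenable, apply the Tits alternative \cite{Tits}, and use a theorem of Groves \cite{Groves} to reduce to groups of affine maps. On these they construct a positive harmonic function as a limit of rescaled exit probabilities, which takes two sections of random walk estimates. Perl and Yadin \cite{PY} have another construction for closed groups of Euclidean similarities, based on the stationary Radon measure of \cite{BBE} and on estimates from \cite{BB}.

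Our proof, in Sections \ref{sec:basic}--\ref{sec:main}, replaces this whole chain. We keep from \cite{MY} the idea that affine actions are the obstruction. The saving comes from reading the affine action directly off $H^k(G,\mu)$, and from looking for an oscillating harmonic function instead of a positive one. We quote only textbook results, chiefly the theorems of Burnside and Kronecker, Poincar\'e recurrence and optional stopping.

In a virtually nilpotent group any nilpotent subgroup of finite index will serve.

\begin{theorem}[Alexopoulos \cite{Alex}; {\cite[Theorem 1.2]{MPTY}}]\label{thm:nilp}
Let $N$ be a nilpotent subgroup of finite index in $G$, and let $k\ge0$ be an integer. Then each $f\in H^k(G,\mu)$ is a polynomial of degree at most $k$ with respect to $N$, and is fixed by $N_{k+1}$.
\end{theorem}

\begin{remark}
In \cite{MPTY} this is deduced, for finitely supported $\mu$, from Theorem \ref{thm:main}, Kleiner's theorem \cite{Kleiner} and a dimension count. In Section \ref{sec:nilp} we argue directly, by taking central derivatives and inducting on the nilpotency class. Mukherjee, Samanta and Thandar \cite{MST} use an induction of this kind under weaker hypotheses on $\mu$, and we claim no novelty for the scheme or for allowing infinite support.
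\end{remark}

\subsection{The dimension formula}

The remaining two theorems of \cite{MPTY} are proved there using coordinates adapted to the lower central series. In Section \ref{sec:lap} we use only a single homomorphism to $\R$.

\begin{theorem}[{\cite[Theorem 1.5]{MPTY}}]\label{thm:lap}
If $G$ has infinite abelianisation then $\Delta P^{k+2}(G)=P^k(G)$ for every integer $k$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{MPTY}}]\label{thm:dim}
If $G$ is infinite and $N$ is a nilpotent subgroup of finite index, then $\dim H^k(G,\mu)=\dim P^k(N)-\dim P^{k-2}(N)$ for every integer $k\ge0$.
\end{theorem}

\begin{remark}
The two infiniteness hypotheses are left implicit in \cite{MPTY}, but they are necessary. If the abelianisation is finite then every polynomial is constant, so $\Delta P^2(G)\ne P^0(G)$. If $G$ is finite then $\dim H^2(G,\mu)=1$, whereas the formula gives $0$.
\end{remark}

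\section{Polynomials and measures on groups}\label{sec:basic}

Here we prove three standard facts that are used repeatedly below.

\subsection{Degree and growth}

Let $I_H$ be the augmentation ideal of $\C[H]$, that is, the linear span of the elements $g-1$ with $g\in H$. Since $\p_gf=(g^{-1}-1)f$, a function $f$ is a polynomial of degree at most $k$ with respect to $H$ exactly when $I_H^{k+1}f=0$. This point of view is classical \cite{Passi}. The next lemma restates two facts from \cite[\S2]{MPTY} in its terms.

\begin{lemma}\label{lem:degree}
Suppose that $f:G\to\C$ has growth of degree at most $k$, where $k\ge0$ is an integer, and that some power of $I_H$ annihilates $f$. Then $I_H^{k+1}f=0$, and $H_{k+1}$ fixes $f$.
\end{lemma}

\begin{proof}
Suppose that $I_H^{d+1}f=0$ with $d>k$. We have $g^m-1\equiv m(g-1)$ modulo $I_H^2$, so for fixed $g_1,\dots,g_d\in H$ and $x\in G$,
\[
m^d\,(g_1-1)\cdots(g_d-1)f(x)=(g_1^m-1)\cdots(g_d^m-1)f(x)=O(m^k).
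\]
Letting $m\to\infty$ gives $I_H^df=0$, and by repetition $I_H^{k+1}f=0$.

The elements $h\in H$ with $h-1\in I_H^j$ form a subgroup. The identity
\[
g^{-1}h^{-1}gh-1=g^{-1}h^{-1}\big((g-1)(h-1)-(h-1)(g-1)\big)
\]
shows by induction that this subgroup contains $H_j$. Now take $j=k+1$.
\end{proof}

\subsection{Changing the measure}

Let $\nu$ be a probability measure with finite moments. By Minkowski's inequality, the length of a product of $n$ independent samples from $\nu$ has $L^p$ norm $O(n)$ for each $p\ge1$. Hence, if $f$ has growth of degree at most $k$, then
\begin{equation}\label{eq:moment}
M_\nu^n|f|(x)=O\big((1+|x|+n)^k\big)
\end{equation}
uniformly in $x$ and $n$. For $0<\varepsilon<1$ the probability measure $\nu_\varepsilon=\sum_{n\ge0}\varepsilon(1-\varepsilon)^n\nu^{*n}$ therefore has finite moments, and on functions of polynomial growth we may sum the geometric series to get
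\begin{equation}\label{eq:resolvent}
M_{\nu_\varepsilon}=\varepsilon\big(1-(1-\varepsilon)M_\nu\big)^{-1}.
\end{equation}

\begin{lemma}\label{lem:full}
There is a measure that satisfies the standing assumptions, has support equal to $G$, and defines the same spaces $H^k$ as $\mu$.
\end{lemma}

\begin{proof}
Take $\mu_{1/2}$. Its averaging operator $(2-M)^{-1}$ fixes the same functions as $M$.
\end{proof}

\begin{lemma}[cf.\ {\cite[Proposition 3.4]{MY}}]\label{lem:restrict}
If $H$ has finite index in $G$, then there is a measure $\mu_H$ on $H$, satisfying the standing assumptions, such that restriction is an isomorphism of $H$-modules $H^k(G,\mu)\to H^k(H,\mu_H)$.
\end{lemma}

\begin{proof}
Recall that $H$ is finitely generated, with word length comparable to that of $G$. We may assume that $\mu$ has full support. Let $X_n=xs_1\cdots s_n$ be the random walk from $x$ with independent steps of law $\mu$, and let $\tau$ be the first time $n\ge1$ at which $X_n\in H$. Each step lands in $H$ with probability at least $\delta=\min_g\mu(gH)>0$. Since $s_i$ is independent of the event $\{\tau\ge i\}$, the variable $L=\sum_{i\le\tau}|s_i|$ satisfies
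\begin{equation}\label{eq:L}
\|L\|_{p}\le\big\||s_1|\big\|_{p}\sum_{i\ge1}(1-\delta)^{(i-1)/p}<\infty\qquad(p\ge1),
\end{equation}
a bound independent of $x$. Let $\mu_H$ be the law of $X_\tau$ when $x=1$. It has full support in $H$, has finite moments by \eqref{eq:L}, and is symmetric by reversal of paths.

If $f\in H^k(G,\mu)$ then the martingale $f(X_{n\wedge\tau})$ is dominated by a multiple of $(1+|x|+L)^k$, so $f(x)=\E f(X_\tau)$. Thus $f|_H$ is $\mu_H$-harmonic and determines $f$. Conversely, given $f_0\in H^k(H,\mu_H)$, put $f(x)=\E f_0(X_\tau)$. This extends $f_0$, has growth of degree at most $k$ by \eqref{eq:L}, and is seen to be harmonic by conditioning on $s_1$.
\end{proof}

\section{Harmonic functions from affine actions}\label{sec:affine}

This section contains the main step, which is a new proof of the following variant of \cite[Theorem 1.6]{MY}.

\begin{prop}\label{prop:affine}
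Suppose that $G$ acts on $\C$ by affine maps $\xi\mapsto a(g)\xi+b(g)$ with no common fixed point, and that $a(G)$ is infinite. Then $\dim H^1(G,\mu)=\infty$.
\end{prop}

We first change the field. A \emph{local field} will mean $\R$, $\C$ or a finite extension of some $\Q_p$.

\begin{lemma}[{\cite[Lemma 4.1]{Tits}}]\label{lem:local}
Let $F$ be a finitely generated subfield of $\C$, and suppose that $\alpha\in F^\times$ is not a root of unity. Then $F$ embeds in a local field $K$ in such a way that $|\alpha|_K\ne1$.
\end{lemma}

\begin{proof}
There is such an embedding of $\Q(\alpha)$. Indeed, a transcendental $\alpha$ can be sent to any transcendental complex number, and by Kronecker's theorem an algebraic number of absolute value $1$ at every place is a root of unity. Local fields are uncountable, so the embedding extends to a transcendence basis of $F$ over $\Q(\alpha)$. After a finite extension of the local field it extends to $F$.
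\end{proof}

For the rest of the section we work under the hypotheses of Proposition \ref{prop:affine}, and assume by Lemma \ref{lem:full} that $\mu$ has full support. The map $a$ is a homomorphism; call its kernel $T$. We have
\[
b(xs)=b(x)+a(x)b(s),\qquad b(xtx^{-1})=a(x)b(t)\qquad(x,s\in G,\ t\in T).
\]
As $a(G)$ is infinite, abelian and finitely generated, some $\alpha=a(g_0)$ is not a root of unity. Some element of $G$ moves the unique fixed point of $g_0$, and its commutator with $g_0$ is an element $t_0\in T$ with $b(t_0)\ne0$.

The values of $a$ and $b$ lie in the field generated by their values on $S$. By Lemma \ref{lem:local} we may regard them as elements of a local field $K$ with $|\alpha|_K<1$, after inverting $g_0$ if necessary. Choose a continuous unitary character $\psi$ of $(K,+)$ with $\psi(b(t_0))\ne1$. It satisfies $\psi(\xi)=1+O(|\xi|_K)$, being smooth if $K$ is archimedean and locally constant otherwise. Writing $\eta^+=\max\{\eta,0\}$, define
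\[
y(x)=-\log|a(x)|_K,\qquad r(x)=1+|y(x)|,\qquad u(x)=\psi(b(x))\,y(x)^+.
\]
Call a function $f$ \emph{twisted} if $f(tx)=\psi(b(t))f(x)$ for all $t\in T$ and $x\in G$. The function $u$ is twisted and has linear growth, and $M$ preserves the property of being twisted.

The next lemma says that averaging a twisted function always causes some cancellation. It is a strict form of the diamagnetic inequality familiar from the study of magnetic Laplacians.

\begin{lemma}\label{lem:loss}
There is a function $\kappa:G\to(0,1]$, bounded away from $0$ on each set $\{r\le R\}$, with the following property. If $f$ is twisted and $|f|\le v$, where $v$ is bounded and $v(x)$ depends only on $y(x)$, then $|Mf|\le Mv-\kappa v$.
\end{lemma}

\begin{proof}
Put $m(\xi)=\sum_{t\in T}\mu(t)\psi(\xi b(t))$, a continuous function on $K$. For $t\in T$ we have $v(xt)=v(x)$ and $f(xt)=f(xtx^{-1}\cdot x)=\psi(a(x)b(t))f(x)$. Hence
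\[
|Mf(x)|\le|m(a(x))|\,v(x)+\sum_{s\notin T}\mu(s)v(xs)=Mv(x)-\kappa(x)v(x),
\]
where $\kappa(x)=\mu(T)-|m(a(x))|$.

Let $\Omega$ be the closure of $a(G)$ in $K^\times$. Given $\xi\in\Omega$, choose $g$ with $\xi a(g)^{-1}$ so close to $1$ that $\psi(\xi a(g)^{-1}b(t_0))\ne1$. The terms $t=1$ and $t=g^{-1}t_0g$ of $m(\xi)$ then have different arguments, so $|m(\xi)|<\mu(T)$. As $a$ maps $\{r\le R\}$ into a compact subset of $\Omega$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:barrier}
If $A\ge1$ is large enough then $v=A-1/r$ satisfies $|\Delta u|\le\Delta v+\kappa v$ on $G$.
\end{lemma}

\begin{proof}
Writing $s$ as a word in $S$, we find $C\ge1$ such that $|y(s)|\le C|s|$ and $|b(s)|_K\le e^{C|s|}$ for all $s\in G$. Fix $x$, put $\eta=y(x)$ and $r=r(x)$, and let $B$ be the symmetric set $\{s:2C|s|\le|\eta|\}$. Implied constants will not depend on $x$. Outside $B$ we have $r\le3C|s|$, so finiteness of the fifth moment gives
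\begin{equation}\label{eq:tail}
\mu(G\setminus B)\le\sum_{s\notin B}\mu(s)|s|=O(r^{-4}).
\end{equation}

We first estimate
\[
|\Delta u(x)|=\Big|\E_s\big[\psi(a(x)b(s))\,(\eta+y(s))^+-\eta^+\big]\Big|.
\]
For $s\notin B$ the expression in brackets is $O(|s|)$. For $s\in B$ we have $|y(s)|\le|\eta|/2$, so the expression vanishes if $\eta\le0$. If $s\in B$ and $\eta>0$ then $|a(x)b(s)|_K\le e^{-\eta/2}$, and the expression equals $y(s)+O(\eta e^{-\eta/2})$. The terms $y(s)$ cancel by symmetry, so \eqref{eq:tail} gives
\begin{equation}\label{eq:u}
\Delta u(x)=O(r^{-4}).
\end{equation}

Next, for $s\in B$ the numbers $r(xs)$ and $r(xs^{-1})$ are $r\pm y(s)$ in some order, so
\[
v(x)-\frac{v(xs)+v(xs^{-1})}2=\frac{y(s)^2}{r(r^2-y(s)^2)}\ge\frac{y(s)^2}{r^3}.
\]
For $s\notin B$ the left-hand side is at least $-1$. Averaging over $s$ gives
\begin{equation}\label{eq:v}
\Delta v(x)\ge r^{-3}\sum_{s\in B}\mu(s)y(s)^2-O(r^{-4}),
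\end{equation}
and once $r$ is large the sum is at least $\mu(g_0)y(g_0)^2>0$.

Note that $\Delta v$ does not depend on $A$. By \eqref{eq:u} and \eqref{eq:v} there is $R$ such that $|\Delta u|\le\Delta v$ on $\{r>R\}$. On $\{r\le R\}$ the function $|\Delta u|-\Delta v$ is bounded, $\kappa$ is bounded away from $0$, and $v\ge A-1$. Any large $A$ therefore works.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:affine}]
Take $v$ from Lemma \ref{lem:barrier}. If $f$ is twisted and $|f-u|\le v$, then Lemmas \ref{lem:loss} and \ref{lem:barrier} give
\[
|Mf-u|\le|M(f-u)|+|\Delta u|\le(Mv-\kappa v)+(\Delta v+\kappa v)=v.
\]
By induction $|M^nu-u|\le v\le A$ for all $n$. The averages $u_n=\frac1n\sum_{j=0}^{n-1}M^ju$ are thus twisted, with $|u_n-u|\le A$ and $|\Delta u_n|=|u-M^nu|/n\le A/n$. A subsequence converges pointwise to a twisted function $h$ with $|h-u|\le A$, which is harmonic by dominated convergence. So $h\in H^1(G,\mu)$, and $h\ne0$ because $|u(g_0^n)|\to\infty$.

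The translates $h_n(x)=h(g_0^nx)$ satisfy $h_n(tx)=\theta_n(t)h_n(x)$ for $t\in T$, where $\theta_n$ is the character $t\mapsto\psi(\alpha^nb(t))$ of $T$. These characters are distinct. Otherwise, evaluating two equal ones at the conjugates of $t_0$ by powers of $g_0$ would show that the sequence $\psi(\alpha^jb(t_0))$, $j\in\Z$, is periodic, whereas it tends to $1$ as $j\to+\infty$ and differs from $1$ at $j=0$. Eigenvectors with distinct characters are linearly independent, so the $h_n$ span an infinite-dimensional subspace of $H^1(G,\mu)$.
\end{proof}

\section{Finite dimension forces harmonic functions to be polynomials}\label{sec:main}

We now prove Theorem \ref{thm:main}. Two known lemmas serve to triangularise the action on $H^k(G,\mu)$. The proof of the first is attributed in \cite{MY} to Shalom.

\begin{lemma}\label{lem:liouville}
If $\dim H^0(G,\mu)<\infty$ then every bounded harmonic function is constant.
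\end{lemma}

\begin{proof}
Let $f\in H^0(G,\mu)$ be real-valued, and choose $x_n$ with $f(x_n)\to\sup f$. By finite dimensionality, a subsequence of the translates $x_n^{-1}f$ converges uniformly. The limit is harmonic, has the same supremum and infimum as $f$, and attains its supremum at $1$. By the maximum principle it is constant, and hence so is $f$.
\end{proof}

The second combines Furstenberg's argument on measures on projective space \cite{Furstenberg}, applied over local fields as in Shalom \cite{Shalom}, with a trace argument of Burnside. We use \emph{Burnside's theorem}, that an irreducible subgroup of $GL_n(\C)$ spans $\Mat_n(\C)$.

\begin{lemma}\label{lem:irred}
Suppose that every bounded harmonic function on $G$ is constant. If $\rho:G\to GL_n(\C)$ is irreducible on every subgroup of finite index, then $n=1$.
\end{lemma}

\begin{proof}
The entries of $\rho(G)$ lie in a finitely generated field $F$. We claim that the ratio of two eigenvalues of any $\rho(g)$ is a root of unity. If not, Lemma \ref{lem:local} embeds $F$ and the eigenvalues of $\rho(g)$ in a local field $K$ so that these eigenvalues do not all have the same absolute value. Write $K^n=E\oplus E'$, where $E$ is the sum of the generalised eigenspaces for the eigenvalues of largest absolute value and $E'$ is the sum of the others. Both are proper subspaces.

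The projective space $\PP(K^n)$ is compact and metrisable, so by taking a limit of Ces\`aro averages we find a probability measure $\nu$ on it with $\nu=\E_s[s_*\nu]$. For continuous $\phi$ the function $x\mapsto\int\phi\,d(x_*\nu)$ is bounded and harmonic, hence constant. Thus $\nu$ is $G$-invariant. The forward $g$-orbit of any point outside $\PP(E')$ accumulates only on $\PP(E)$, so by Poincar\'e recurrence $\nu$ is carried by $\PP(E)\cup\PP(E')$.

Now consider the subspaces of least dimension among those whose projectivisation has positive measure. They are proper, and any two of them meet in a null set, so only finitely many have measure above any given positive number. Those of largest measure therefore form a finite non-empty family, which $G$ permutes. Hence a subgroup $G'$ of finite index preserves a proper non-zero subspace of $K^n$. But by Burnside's theorem $\rho(G')$ contains a basis of $\Mat_n(F)$, and so spans $\Mat_n(K)$. This contradiction proves the claim.

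The field $F$ has some finite degree $D$ over a purely transcendental extension $F_0$ of $\Q$. Each ratio of eigenvalues is a root of unity of degree at most $n^2D$ over $F_0$, and hence over $\Q$, so only finitely many ratios occur. Let $\Gamma=SL_n(\C)\cap\C^\times\rho(G)$. The eigenvalues of an element of $\Gamma$ satisfy $\lambda_i^n=\prod_j(\lambda_i/\lambda_j)$, so the trace takes finitely many values on $\Gamma$. The group $\Gamma$ contains a basis $\gamma_1,\dots,\gamma_{n^2}$ of $\Mat_n(\C)$, and each $\gamma\in\Gamma$ is determined by the numbers $\tr(\gamma\gamma_i)$. Thus $\Gamma$ is finite. A subgroup of finite index in $G$ then acts by scalars, and so $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $V=H^k(G,\mu)$. Choose a subgroup $H$ of finite index whose image in $\End(V)$ has linear span $\mathcal A$ of least possible dimension. Every subgroup of finite index in $H$ also spans $\mathcal A$, and in particular we may take $H$ to be normal in $G$. By Lemma \ref{lem:degree} it is enough to show that a power of $I_H$ annihilates $V$. We identify $V$ with $H^k(H,\mu_H)$ by Lemma \ref{lem:restrict}. By Lemma \ref{lem:liouville}, bounded harmonic functions on $H$ are constant. This settles the case $k=0$, so let $k\ge1$.

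Take a composition series $0=V_0\subset V_1\subset\dots\subset V_n=V$ of $H$-modules in which $V_1$ is the space of constants. Each factor is irreducible under $\mathcal A$, hence under every subgroup of finite index in $H$, and so is one-dimensional by Lemma \ref{lem:irred}. Let $\chi_j$ be the character by which $H$ acts on $V_j/V_{j-1}$; it extends linearly to $\mathcal A$. If $\chi_j(H)$ is finite then $\chi_j$ agrees with the trivial character $\chi_1$ on a subgroup of finite index, and hence on $\mathcal A$. So each $\chi_j$ is trivial or has infinite image. If all are trivial then $I_H^nV=0$, as required.

Otherwise let $\chi_j$ be the first non-trivial one, and put $a(g)=\chi_j(g^{-1})$. Let $i$ be the least index for which some $f\in V_j\setminus V_{j-1}$ satisfies
\[
g^{-1}f-a(g)f\in V_i\qquad\text{for all }g\in H,
\]
so that $i<j$. If $i=0$ then $f(g)=a(g)f(1)$, and polynomial growth along cyclic subgroups forces $|a|=1$. Then $f$ is bounded and non-constant, which is impossible.

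So $i\ge1$. Pick $f'\in V_i\setminus V_{i-1}$. As $\chi_i$ is trivial, there is a function $b:H\to\C$ with
\[
g^{-1}f'\equiv f',\qquad g^{-1}f\equiv a(g)f+b(g)f'\pmod{V_{i-1}}.
\]
It follows that $b(gh)=a(g)b(h)+b(g)$, so the maps $\xi\mapsto a(g)\xi+b(g)$ define an action of $H$ on $\C$. A common fixed point $\xi$ would give $g^{-1}(f-\xi f')\equiv a(g)(f-\xi f')$ modulo $V_{i-1}$, contrary to the choice of $i$. Proposition \ref{prop:affine} now shows that the subspace $H^1(H,\mu_H)$ of $V$ is infinite-dimensional, a contradiction.
\end{proof}

\section{The virtually nilpotent case}\label{sec:nilp}

This section is devoted to Theorem \ref{thm:nilp}, and does not depend on Sections \ref{sec:affine} and \ref{sec:main}. We let $k$ range over $0,\frac12,1,\frac32,\dots$, and set $H^{-1/2}(G,\mu)=\{0\}$. The proof of the next lemma uses the binomial splitting familiar from the zero--two law \cite{OS}.

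\begin{lemma}\label{lem:central}
If $z$ is central in $G$ then $\p_zH^k(G,\mu)\subset H^{k-1/2}(G,\mu)$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ has full support. Then $\mu=\varepsilon\beta+(1-\varepsilon)\nu$ for some $0<\varepsilon<1$, where $\beta=\frac12(\delta_1+\delta_z)$ and $\nu$ is a probability measure with finite moments. Let $f\in H^k(G,\mu)$. By \eqref{eq:resolvent} the equation $Mf=f$ becomes $f=M_{\nu_\varepsilon}M_\beta f$. Since $z$ is central the two operators commute, and so $f=M_\beta^nM_{\nu_\varepsilon}^nf$ for all $n\ge1$. Writing $c_j=2^{-n}\binom nj$, with $c_{-1}=c_{n+1}=0$, we obtain
\[
\p_zf(x)=\sum_{j=0}^{n+1}(c_{j-1}-c_j)\,M_{\nu_\varepsilon}^nf(xz^j).
\]
The sequence $c_j$ is unimodal, so $\sum_j|c_{j-1}-c_j|=2\max_jc_j=O(n^{-1/2})$. By \eqref{eq:moment}, the harmonic function $\p_zf$ therefore satisfies $\p_zf(x)=O(n^{-1/2}(|x|+n)^k)$. Take $n=1+|x|$ if $k>0$, and let $n\to\infty$ if $k=0$.
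\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilp}]
By Lemmas \ref{lem:degree} and \ref{lem:restrict} it suffices to show that, when $G$ is nilpotent, some power of $I_G$ annihilates $H^k(G,\mu)$. We use induction on the nilpotency class and, within that, on $k$. There is nothing to prove if $G$ is trivial or $k=-\frac12$.

Let $Z$ be the centre of $G$, and let $\bar\mu$ be the image of $\mu$ in $G/Z$, which satisfies the standing assumptions. By induction there are $d$ and $d'$ with $I_G^dH^{k-1/2}(G,\mu)=0$ and $I_{G/Z}^{d'}H^k(G/Z,\bar\mu)=0$. For $f\in H^k(G,\mu)$, $\omega\in I_G^d$ and $z\in Z$, Lemma \ref{lem:central} gives $\p_z(\omega f)=\omega\,\p_zf=0$. Thus $\omega f$ descends to an element of $H^k(G/Z,\bar\mu)$, and so $I_G^{d'+d}f=0$.
\end{proof}

\section{The Laplacian on polynomials and the dimension formula}\label{sec:lap}

It remains to prove Theorems \ref{thm:lap} and \ref{thm:dim}. We write $P^k$ for $P^k(G)$, and first collect its elementary properties (compare \cite{Leibman,MPTY}).

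\begin{lemma}\label{lem:poly}
For $k\ge0$ the space $P^k$ is finite-dimensional, and its elements have growth of degree at most $k$. Moreover, if $k\in\Z$ and $p\in P^k$, then
\begin{enumerate}
\item $\varphi p\in P^{k+1}$ for every homomorphism $\varphi:G\to\R$;
\item the function $x\mapsto p(xs)-p(x)$ lies in $P^{k-1}$ for every $s\in G$;
\item $\Delta p\in P^{k-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s_1,\dots,s_n\in S$ we have $p(s_1\cdots s_n)=p(1)+\sum_j\p_{s_j}p(s_{j+1}\cdots s_n)$, with each $\p_{s_j}p\in P^{k-1}$. This gives finite dimensionality and the growth bound by induction on $k$. Part (1) follows by induction from the identity $\p_g(\varphi p)=\varphi\,\p_gp+\varphi(g)(p+\p_gp)$.

If we extend functions linearly to $\C[G]$, then $P^k$ consists of those that vanish on the two-sided ideal $I_G^{k+1}$. So for $\omega\in I_G^j$ the function $x\mapsto p(x\omega)$ lies in $P^{k-j}$. This gives (2). It also gives (3), because $\Delta p(x)=\frac12\E_s\,p\big(x(1-s)(1-s^{-1})\big)$ by symmetry, and $P^{k-2}$ is closed under pointwise limits.
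\end{proof}

We solve the equation $\Delta q=p$ one power of $\varphi$ at a time, as one does in $\R^d$ with the powers of a single coordinate.

\begin{proof}[Proof of Theorem \ref{thm:lap}]
Put $W=\Delta P^{k+2}$, so that $W\subset P^k$ by Lemma \ref{lem:poly}. Equality is trivial for $k<0$, so we may assume that $k\ge0$ and, by induction, that $P^{k-1}\subset W$. Fix a non-zero homomorphism $\varphi:G\to\R$. We show that $\varphi^mP^{k-m}\subset W$ for $m=k+1,k,\dots,0$ in turn. The first case is trivial and the last is the theorem.

Let $0\le m\le k$ and $p\in P^{k-m}$. Put $\sigma_j=\E_s[\varphi(s)^j]$ and $p_j(x)=\E_s[\varphi(s)^jp(xs)]$. Then $\sigma_1=0$ by symmetry, $\sigma_2>0$ by adaptedness, and $p_j-\sigma_jp\in P^{k-m-1}$ by Lemma \ref{lem:poly}. Expanding $(\varphi(x)+\varphi(s))^{m+2}$ gives
\[
\Delta(\varphi^{m+2}p)=\varphi^{m+1}\big(\varphi\Delta p-(m+2)p_1\big)-\sum_{j=2}^{m+2}\binom{m+2}{j}\varphi^{m+2-j}p_j.
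\]
The left-hand side lies in $W$. So does the first term on the right, since it belongs to $\varphi^{m+1}P^{k-m-1}$. The sum is congruent to $\binom{m+2}2\sigma_2\varphi^mp$ modulo $P^{k-1}\subset W$. Hence $\varphi^mp\in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
By Lemma \ref{lem:restrict} we may assume that $G=N$. Theorem \ref{thm:nilp} and Lemma \ref{lem:poly} then identify $H^k(N,\mu)$ with the kernel of $\Delta:P^k(N)\to P^{k-2}(N)$. An infinite finitely generated nilpotent group has infinite abelianisation, so this map is onto by Theorem \ref{thm:lap}, and the formula follows.
\end{proof}

\end{document}
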